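# STABLE BLIND DECONVOLUTION OF A SINGLE IMAGE IN POLYNOMIAL TIME

Claude

*Autonomous unpublished manuscript*

When the point-spread function is known, restoring a blurred image is a linear problem with an explicit condition number. When neither the blur nor the scene is known, it is a factorization problem. It has been recognized since 1987 that, in two or more dimensions, finite support usually makes the factors unique. However, methods which exploit this fact have appeared very sensitive to noise, and existing guarantees for other methods need sparsity, random coding or extra measurements. We construct a polynomial-time estimator of both factors from one noisy image. The scene is arbitrary, apart from a small random perturbation of its border pixels. The blur, which is narrower than the scene, has no prescribed form, and its Fourier transform may have zeros. Our main tool is the ridge of Hall and Qiu, applied at complex frequencies. We prove that noise is amplified by at most a polynomial factor whenever this would be true with the blur known, and that the latter condition is necessary.

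**1. Introduction.** A camera, microscope or telescope records a scene only after smearing it. The smearing can change between exposures, for instance through motion or turbulence, and so cannot always be calibrated in advance. In such cases all we have is one array,

$$Y=\phi*\psi+N, \tag{1.1}$$

where $\psi$ is the scene, $\phi$ is the point-spread function or blur, $N$ is noise and $*$ is convolution on $\mathbb Z^d$. We treat the classical finite-support form of the problem. There the scene occupies a known frame against a dark background, and the whole of its blurred image is recorded.

Lane and Bates [11] observed that this problem usually has a unique noise-free solution when $d\ge2$. At complex frequencies the zeros of a Fourier transform form sheets rather than isolated points, and the sheets of the scene can in principle be separated from those of the blur; see also [6]. Direct methods were soon reported to be very susceptible to noise [3, 8]. As far as we know, it has remained open whether the difficulty is intrinsic. Can $\phi$ and $\psi$ be recovered with computing time and noise amplification that are both polynomial in the image size, and if so, for which blurs?

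Later work is of two kinds. The first retains the finite-support model, but does not give such bounds. It includes the iterative method of Ayers and Dainty [2], and the inverse filter of Kundur and Hatzinakos [9], which assumes that the blur has a summable inverse. It also includes numerical factorization of polynomials [5]. Wu and Zeng [17] prove that numerical factorization is locally Lipschitz, but we know of no polynomial bound on the constant that applies here.

The second kind obtains quantitative guarantees from extra structure or extra data. The signal may lie in a known random subspace [1, 12] or be sparse [10], or the autocorrelations of the factors may be observed as well [16]. Several differently blurred images can also be combined [14].

We answer the question in the finite-support model, for scenes of width $n$ with slightly random borders, and blurs of width at most $n^{1-\gamma}$, where $\gamma>0$ is arbitrary. *Blind restoration is polynomially stable for precisely those blurs for which nonblind restoration is polynomially stable, and it can then be done in polynomial time.* The blur need not be generic. Its transform may have many factors, repeated factors and whole curves of real zeros.

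The idea comes from Hall and Qiu [7], who estimate $\phi$ from a known test pattern. To divide by a transform with zeros, they replace its modulus by the maximum of that modulus and a ridge. They control the error through the volume of the set where the ridge is active, so individual zeros never have to be treated. We use this device twice, at complex frequencies. It first yields the order of magnitude of the blur's transform, without a test pattern. It then shows that this crude information determines the scene.

Three other ideas are borrowed. The role of dimension is that found in [11]. Testing a filter by the mass that it moves outside a known support is the principle behind [9] and [13]. Perturbing an arbitrary input is the smoothed analysis of Spielman and Teng [15].

Section 2 describes the model and the estimator, and Section 3 states upper and lower bounds. Particular blurs are considered in Section 4, and Section 5 contains the proofs.

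## 2. Models and estimators.

2.1. *Model for the blur.* Fix $d\ge2$, $0<\gamma<1$ and $A\ge d$. Let $n$ and $m$ be known integers with $1\le m\le n^{1-\gamma}$, and put

$$\mathcal R=\{0,\dots,m\}^d,\qquad \mathcal S=\{0,\dots,n\}^d,\qquad \mathcal T=\{0,\dots,n+m\}^d .$$

An array *on* a set is one that vanishes elsewhere. Arrays are real unless we say otherwise. We write $\|\cdot\|$ and $\|\cdot\|_1$ for their $\ell_2$ and $\ell_1$ norms, and $|\cdot|$ for the maximum norm of a $d$-vector. In (1.1), $\phi$, $\psi$ and $N$ are arrays on $\mathcal R$, $\mathcal S$ and $\mathcal T$, respectively. Nothing else is assumed about $N$.

If $\phi$ were known, least squares would amplify noise by the factor

$$K(\phi)=\sup\{\|a\|/\|\phi*a\|: a\ne0\text{ is an array on }\mathcal S\}.$$

Allowing complex $a$ does not change this supremum. Let $\mathcal F$ be the class of all $\phi$ on $\mathcal R$ such that

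$$\sum_j\phi(j)=1,\qquad \|\phi\|_1\le n^A,\qquad K(\phi)\le n^A. \tag{2.1}$$

The first condition fixes the scale, and it implies the second if $\phi\ge0$.

2.2. *Model for the scene.* Call $j\in\mathcal S$ an *edge pixel* if all but at most one of its coordinates lie in $\{0,n\}$. When $d=2$ these pixels form the border of the frame. We assume:

(2.2) Each $|\psi(j)|\le1$. Conditional on the other pixels, the values at the edge pixels are independent, with densities bounded by $n^A$.

For example, take any fixed image with values in $[0,\frac12]$, and add independent variables, uniform on $[0,n^{-A}]$, along its border. The perturbed image is the true scene, and its border values are unknown. Scenes with independent uniform pixels also satisfy (2.2).

2.3. *Fourier transforms at complex frequencies.* For $t\in\mathbb C^d$ define

$$a^{\rm Ft}(t)=\sum_j a(j)e^{ij^{\rm T}t},\qquad w(t)=\max_{j\in\mathcal S}|e^{ij^{\rm T}t}|\ge1 .$$

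The maximum is attained at a corner of $\mathcal S$. Put $h=n^{-1+\gamma/2}$ and

$$\mathcal A=\{t:|\mathrm{Re}\,t|\le\pi,\ |\mathrm{Im}\,t|\le h\},\qquad \mathcal D=\{u\in\mathbb C^d:|u|\le1\}.$$

Note that $mh\le n^{-\gamma/2}$, whereas $nh=n^{\gamma/2}$. Hence, on a cell $t+h\mathcal D$, the blur's transform is very nearly a polynomial of bounded degree, while the scene's transform has many degrees of freedom.

The ridge is $\rho=n^{-R}$, where $R$ is a large constant. Define

$$\delta=\rho^2,\qquad M=n^{A+2},\qquad D=\lceil 2(A+2R)/\gamma\rceil .$$

Let $\mathcal A_\delta$ and $\mathcal D_\delta$ consist of the points of $\mathcal A$ and $\mathcal D$ with coordinates in $\delta(\mathbb Z+i\mathbb Z)$. Let $\mathcal Q$ be the set of polynomials on $\mathbb C^d$ of degree at most $D$, whose coefficients lie in $\delta(\mathbb Z+i\mathbb Z)$ and have modulus at most $M$. For fixed $R$, all three sets have size polynomial in $n$.

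2.4. *Estimation of $\phi$ and $\psi$.* There are four steps.

(a) For each $t\in\mathcal A_\delta$, let $\hat g(t)$ be the least value of $|Q(0)|\vee\rho$ among those $Q\in\mathcal Q$ for which

$$\frac{|Y^{\rm Ft}(t+hu)|}{w(t+hu)}\le M\{|Q(u)|\vee\rho\}\qquad\text{for all }u\in\mathcal D_\delta . \tag{2.3}$$

We shall see that $\hat g$ equals $|\phi^{\rm Ft}|\vee\rho$ to within a power of $n$ that does not depend on $R$.

(b) Let $\tilde a$ maximize $a(0)$ over arrays $a$ on $\mathcal S$, subject to $|a(j)|\le1$ for each $j$ and

$$|\mathrm{Re}\,a^{\rm Ft}(t)|\vee|\mathrm{Im}\,a^{\rm Ft}(t)|\le M\,\frac{|Y^{\rm Ft}(t)|\vee\rho w(t)}{\hat g(t)}\qquad\text{for all }t\in\mathcal A_\delta . \tag{2.4}$$

This is a linear program. Its solution will be close to a multiple of $\psi$.

(c) Use $\tilde a$ as a test pattern: let $\tilde b$ minimize $\|Y-b*\tilde a\|$ over $b$ on $\mathcal R$. With $s=\sum_j\tilde b(j)$, put $\phi_0=\tilde b/s$ and $\psi_0=s\tilde a$.

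(d) Refine by Gauss–Newton steps. That is, let $(\phi_{k+1},\psi_{k+1})$ be the pair $(b,a)$ that minimizes

$$\|Y-\phi_k*a-b*\psi_k+\phi_k*\psi_k\|$$

over $a$ on $\mathcal S$ and $b$ on $\mathcal R$ with $\sum_jb(j)=1$.

The estimators $\hat\phi_k$ and $\hat\psi_k$ are obtained by truncating the entries of $\phi_k$ and $\psi_k$ to $[-n^A,n^A]$ and $[-1,1]$. If some $|Y(j)|>M$, or if a step is undefined, we set both estimators to zero.

## 3. Theoretical properties.

3.1. *Upper bounds to the error.* Below, $R$, $C$ and $n_0$ depend only on $d$, $\gamma$ and $A$.

THEOREM 3.1. *There exist $R$, $C$ and $n_0$ such that, if $n\ge n_0$ and (2.2) holds, then with probability at least $1-n^{-A}$ the scene has the following property. For every $\phi\in\mathcal F$, every $N$ and every $k\ge0$,*

$$\|\hat\phi_k-\phi\|+\|\hat\psi_k-\psi\|\le n^C\|N\|+2^{-2^k}. \tag{3.1}$$

*The estimators can be computed in at most $(k+1)n^C$ arithmetic operations.*

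The next result shows that the inverse problem itself is stable: every bounded pair that fits the data well is close to the truth.

THEOREM 3.2. *The event in Theorem 3.1 can be chosen so that the following also holds. Let $\phi\in\mathcal F$, let $\phi'$ on $\mathcal R$ satisfy the first two conditions in (2.1), and let $\psi'$ on $\mathcal S$ have entries in $[-1,1]$. Then*

$$\|\phi'-\phi\|+\|\psi'-\psi\|\le n^C\|\phi'*\psi'-\phi*\psi\| .$$

REMARK 3.1 (*Uniformity*). The event involves only $\psi$, so the blur and the noise may both depend on the scene. The noise level need not be known. If each $N(j)$ has conditional mean square at most $\sigma^2$, then (3.1) gives a conditional mean summed squared error of order $n^{2C+d}\sigma^2$, once $2^{-2^k}\le\sigma$.

REMARK 3.2 (*Role of the assumptions*). No such theorem holds for every scene. If $\psi$ is itself a blurred image, its own blur can be exchanged with $\phi$. When $d=1$ an exchange of this type is generally available, because polynomials in one variable factorize. Finally, we cannot take $m=n$, since the scene and the blur could then change places.

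REMARK 3.3 (*Size of the exponent*). Our value of $C$ is large, and step (a) is an exhaustive search. The results separate polynomial from superpolynomial behavior. They do not identify the best exponent, and we make no claim that the estimator is practical as it stands.

3.2. *Lower bound to the error.* The restriction on $K(\phi)$ cannot be avoided, even by an estimator that is told the blur.

THEOREM 3.3. *Let the pixels of $\psi$ be independent and uniform on $[0,1]$, let $\phi\neq0$ be an array on $\mathcal R$, and let $0<\varepsilon\le\{2K(\phi)(n+1)^{d/2}\}^{-1}$. For any estimator $\hat\psi$, possibly depending on $\phi$ and $\varepsilon$, with probability at least $\frac14$,*

$$\sup_{\|N\|\le\varepsilon}\|\hat\psi-\psi\|\ge\tfrac12K(\phi)\varepsilon .$$

Consider any sequence of nonnegative, intensity-preserving blurs of width at most $n^{1-\gamma}$. Theorems 3.1 and 3.3 show that it admits polynomially stable blind restoration, for scenes satisfying (2.2), if and only if $K(\phi)$ grows at most polynomially.

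## 4. Examples.

4.1. *Blurs with zeros.* Suppose that $|\phi^{\rm Ft}|\le\lambda$ on at most a fraction $\frac12(n+1)^{-d}$ of $[-\pi,\pi]^d$. At real frequencies, $|a^{\rm Ft}|^2\le(n+1)^d\|a\|^2$ for $a$ on $\mathcal S$. Hence at least half of the energy of $a^{\rm Ft}$ lies outside that set, and

$$K(\phi)\le\sqrt2/\lambda . \tag{4.1}$$

For the uniform blur on $\mathcal R$ we have $|\phi^{\rm Ft}(t)|\ge(m+1)^{-d}\prod_\ell|\sin\{(m+1)t_\ell/2\}|$. Each sine has modulus at most $\eta$ on a fraction at most $\eta$ of the frequencies, so (4.1) gives a polynomial bound. The same argument covers uniform motion along a lattice vector, and convolutions of boundedly many such blurs. None of these has a summable inverse.

Next, take any nonnegative blur of unit mass, add a variable uniform on $[0,\tau]$ to one entry, where $\tau\le1$, and renormalize. The expected fraction of frequencies with $|\phi^{\rm Ft}|\le\lambda$ is at most $4\lambda/\tau$. Therefore $K(\phi)=O_p(n^d/\tau)$.

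4.2. *Very smooth blur.* For the binomial blur, $\phi^{\rm Ft}(t)=\prod_\ell\{(1+e^{it_\ell})/2\}^m$. Taking $a^{\rm Ft}(t)=\prod_\ell(1-e^{it_\ell})^m$ gives $K(\phi)\ge2^{md}(m+1)^{-d/2}$. By Theorem 3.3, no method is polynomially stable if $m/\log n\to\infty$.

## 5. Proofs.

5.1. *Proof of Theorem 3.1.* Put $p=\psi^{\rm Ft}$, $q=\phi^{\rm Ft}$ and $f=pq$. Let $\mathcal A_0$ be the part of $\mathcal A$ where $|\mathrm{Im}\,t|\le1/n$. Volumes are Lebesgue measure on $\mathbb C^d$.

We write $X\lesssim X'$ if $X\le n^{C'}X'$ for all large $n$, where $C'$ depends on $d,\gamma,A$ but **not on $R$**. The threshold for $n$ may depend on $R$. By taking $R$ large we can therefore ensure that each quantity shown to be $\lesssim\delta$ is at most $\rho/4$. The symbol $\nu_n$ denotes any deterministic sequence that decreases faster than every power of $n$.

We use four elementary facts.

(F1) If $a$ is an array on $\mathcal T$, then on $\{|\mathrm{Im}\,t|\le2h\}$ both $|a^{\rm Ft}|/w$ and its Lipschitz constant are $\lesssim\|a\|$. This holds because $mh\to0$ and $\log w$ has Lipschitz constant $O(n)$. If $a$ is a complex array on $[-2n,2n]^d$ and $|y|\le1/n$, then

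$$\sup_x|a^{\rm Ft}(x+iy)|\lesssim\|a\|\lesssim\int_{[-\pi,\pi]^d}|a^{\rm Ft}(x+iy)|\,dx .$$

(F2) Let $b$ be an array on $\mathcal R$ with $\|b\|_1\le n^A$, and let $t\in\mathcal A$. Expanding $e^{ihj^{\rm T}u}$ shows that the Taylor polynomial of degree $D'$ of $b^{\rm Ft}(t+hu)$ has coefficients $O(n^A)$, and error $O(n^{A-\gamma(D'+1)/2})$ for $|u|\le2$. Taking $D'=D$ and rounding, we obtain a member of $\mathcal Q$ within $\rho/4$ of $b^{\rm Ft}(t+hu)$ on $\mathcal D$.

(F3) If $F$ is the transform of a complex array on $[-2n,2n]^d$, then for each $\ell$ and each $\lambda>0$,

$$\int_{\mathcal A\cap\{|F|\le\lambda\}}|\partial_\ell F|^2\lesssim\lambda^2 .$$

Indeed, as a function of $t_\ell$, $F$ is either constant or takes each value at most $4n$ times per period. Its Jacobian is $|\partial_\ell F|^2$, so the bound follows by changing variable.

(F4) Put $k_n=2\lceil\log n\rceil$. For an integer $L\ge1$, define $B_L$ by $B_L^{\rm Ft}(x)=\prod_\ell\Delta(x_\ell)^{k_n}$, where $\Delta$ is the Dirichlet kernel of degree $\lfloor L/k_n\rfloor$, scaled so that $\Delta(0)=1$. Then $B_L$ is a probability distribution on $[-L,L]^d$. Since $B_L^{\rm Ft}\ge0$, its largest entry is at the origin. Thus

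$$B_L(0)\ge(2L+1)^{-d},\qquad |B_L^{\rm Ft}(x)|\le\{\pi k_n/(L|x|)\}^{k_n}\quad\text{for }x\in[-\pi,\pi]^d .$$

Our first lemma allows the scene to be cancelled from an inequality such as (2.3).

LEMMA 5.1. *For fixed $R$, the following holds with probability at least $1-n^{-A-1}$. Let $t\in\mathcal A_\delta$, $Q\in\mathcal Q$ and $H\ge1$, and let $b$ be an array on $\mathcal R$ with $\|b\|_1\le n^A$. If*

$$(|b^{\rm Ft}p|/w)(t+hu)\le H\{|Q(u)|\vee\rho\}\qquad\text{for all }u\in\mathcal D,$$

*then $|b^{\rm Ft}(t)|\le2HM\{|Q(0)|\vee\rho\}$.*

PROOF. We show that, with the stated probability, for every $t\in\mathcal A_\delta$ and $Q,Q_0\in\mathcal Q$ there exists $u\in\mathcal D$ with

$$Q(u)=Q(0),\qquad |Q_0(u)|\ge|Q_0(0)|,\qquad (|p|/w)(t+hu)\ge1/M . \tag{5.1}$$

This suffices. For if $Q_0$ is the approximation to $b^{\rm Ft}(t+h\,\cdot)$ in (F2), then

$$|b^{\rm Ft}(t)|\le|b^{\rm Ft}(t+hu)|+\rho/2\le HM\{|Q(0)|\vee\rho\}+\rho/2 .$$

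Fix $t,Q,Q_0$ and an integer $J$. Every irreducible component of $V=\{u\in\mathbb C^d:Q(u)=Q(0)\}$ has dimension at least $d-1\ge1$, and so is connected and unbounded. A holomorphic function whose modulus has a local maximum on such a component is constant there; see [4]. Hence, for each $s>0$, the maximum of $|Q_0|$ over $V\cap\{|u|\le s\}$ is attained at a point with $|u|=s$. That point has the first two properties in (5.1).

Choose one such point for each of the radii $s=k/(2^ddJ)$, $1\le k\le2^ddJ$. These points are nonrandom. Among them are $J$ points that share a coordinate $\ell$ with $|u_\ell|=|u|$, and share a corner $v$ with $w(t+hu)=|e^{iv^{\rm T}(t+hu)}|$.

Consider the $J$ edge pixels $j_k=v\pm k\lfloor1/h\rfloor e_\ell$, $0\le k<J$, where $e_\ell$ is the unit vector and the sign points into $\mathcal S$. Their contribution to $e^{-iv^{\rm T}(t+hu)}p(t+hu)$ is

$$\sum_{k=0}^{J-1}\psi(j_k)z^k,\qquad z=\exp\{\pm i\lfloor1/h\rfloor(t_\ell+hu_\ell)\}.$$

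The $J$ values of $z$ have moduli in $[e^{-2},e^2]$. They are separated by a constant depending only on $d$ and $J$, because the values of $u_\ell$ are. Their Vandermonde matrix therefore has a bounded inverse.

Condition on all other pixels. If the last property in (5.1) fails at all $J$ points, then the vector $(\psi(j_k))_k$ lies in a fixed set of diameter $O(1/M)$. By (2.2) this has probability $O\{(n^A/M)^J\}=O(n^{-2J})$. The number of triples $(t,Q,Q_0)$ is bounded by a power of $n$ that does not depend on $J$. Taking $J$ large completes the proof. □

We record one consequence. Let $b,b'$ be arrays on $\mathcal R$ with $\ell_1$ norms at most $n^A$, and let $a$ on $\mathcal S$ have entries in $[-1,1]$. Then

$$\|b*\psi-b'*a\|\le\delta\quad\text{implies}\quad|b^{\rm Ft}|\lesssim|b'^{\,\rm Ft}|\vee\rho\ \text{ on }\mathcal A_\delta . \tag{5.2}$$

To see this, note that $|b^{\rm Ft}p|/w\lesssim|b'^{\,\rm Ft}|+\delta$ by (F1). Now apply the lemma, with $Q$ the approximation to $b'^{\,\rm Ft}$ in (F2).

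Next we bound the volume of the set on which the ridge is active. Put $D_0=\lceil4A/\gamma\rceil$ and $\theta=1/(2D_0)$. Neither depends on $R$.

LEMMA 5.2. *With probability $1-O(n^{-A-1})$ we have $|\psi(0)|\ge n^{-2A-1}$,*

$$\mathrm{vol}\{t\in\mathcal A:|f|\le\rho w\}\lesssim\rho^{2\theta}\qquad\text{for all }\phi\in\mathcal F, \tag{5.3}$$

$$\|b\|\lesssim\|b*\psi\|\qquad\text{for all }b\text{ on }\mathcal R . \tag{5.4}$$

PROOF. The first claim follows from (2.2). Conditioning on all pixels except the corner at which $w(t)$ is attained gives $P\{|p(t)|\le\lambda w(t)\}\le2n^A\lambda$. Apply Markov's inequality at $\lambda=1,\frac12,\frac14,\dots$. With the required probability,

$$\mathrm{vol}\{t\in\mathcal A:|p|\le\lambda w\}\le2n^{2A+1}\lambda^{1/2}\qquad\text{for }0<\lambda\le1 . \tag{5.5}$$

Split $\int_{\mathcal A_0}|b^{\rm Ft}|$ according as $|p|>\lambda$ or not. By (F1) and (5.5), $\|b\|\lesssim\lambda^{-1}\|b*\psi\|+\lambda^{1/2}\|b\|$. Taking $\lambda$ to be a suitable negative power of $n$ gives (5.4).

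Now let $t\in\mathcal A$. Translate $B_{\lfloor n/2\rfloor}$ into $\mathcal S$, and modulate it so that its transform is centered at $\mathrm{Re}\,t$. By (F4) this array has norm at least $(n+1)^{-d}$, and its transform is at most $\nu_n$ at real frequencies further than $h$ from the center, modulo $2\pi$. Since $K(\phi)\le n^A$, there is a real $x$ with $|x-\mathrm{Re}\,t|\le h$ and $|q(x)|\ge\frac12n^{-A}$. By (F2) with $D'=D_0$, some partial derivative of $q$ at $t$, of order at most $D_0$, has modulus at least $\mu=n^{-A-1}$.

For $\lambda<\mu$ put $\lambda_k=\lambda(\mu/\lambda)^{k/D_0}$. If $|q(t)|\le\lambda$, pass from $q$ to that derivative one differentiation at a time. At some stage $k<D_0$ we meet a derivative $F$ of order $k$, and a coordinate $\ell$, with $|F(t)|\le\lambda_k$ and $|\partial_\ell F(t)|\ge\lambda_{k+1}$. There are boundedly many choices of $F$ and $\ell$. Hence (F3) gives

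$$\mathrm{vol}\{t\in\mathcal A:|q|\le\lambda\}\lesssim\lambda^{2/D_0}. \tag{5.6}$$

This bound is trivial for $\lambda\ge\mu$. Since $D_0\ge4$, using (5.5) and (5.6) with $\lambda=\rho^{1/2}$ proves (5.3). □

The third lemma says that a short filter which keeps the scene inside its frame is nearly a scalar. For a complex array $s$, let $T_{L'}(s)$ be the norm of the part of $s$ outside $[-L',L']^d$. Let $\Lambda_{L'}(s)$ be the norm of the part of $s*\psi$ outside $[-L',n+L']^d$. Put $L=\lfloor n^{1-\gamma/4}\rfloor$.

LEMMA 5.3. *With probability $1-\nu_n$, every complex array $r$ on $[-L,L]^d$ satisfies $T_0(r)\lesssim\Lambda_0(r)+\nu_n\|r\|$.*

PROOF. Fix $L'\ge0$ and a space $V$ of complex arrays on $[-2L,2L]^d$, with $\dim V\le n^{\gamma/8}$. We first show that, with probability $1-\nu_n$,

$$T_{L'}(s)\lesssim\Lambda_{L'}(s)+\nu_n\|s\|\qquad\text{for all }s\in V . \tag{5.7}$$

Given $s$ with $T_{L'}(s)>0$, let $\alpha$ maximize $|s(\alpha)|$ over $|\alpha|>L'$, and choose $\ell$ with $|\alpha_\ell|>L'$. Take an edge of $\mathcal S$ in the face $j_\ell=0$ if $\alpha_\ell<0$, and in the face $j_\ell=n$ otherwise. On it choose $J=\lfloor n/(4L+1)\rfloor$ pixels $\beta$, spaced $4L+1$ apart.

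Each $\alpha+\beta$ lies outside $[-L',n+L']^d$. The sum $(s*\psi)(\alpha+\beta)$ contains the term $s(\alpha)\psi(\beta)$ and involves none of the other chosen pixels. By (2.2),

$$P\{\Lambda_{L'}(s)\le|s(\alpha)|/(4n^A)\}\le2^{-J}.$$

Here $J\ge n^{\gamma/4}/6$ and $T_{L'}(s)\lesssim|s(\alpha)|$. The unit sphere of $V$ has an $n^{-\log n}$-net with $\exp\{O(n^{\gamma/8}\log^2n)\}$ points. A union bound over this net gives (5.7).

The space of all $r$ is too large for (5.7), so we shrink the support in stages. Put $c=\gamma/(20d)$ and $L_0=L$, and define $L_{k+1}=\lfloor L_kn^{-c}\rfloor$ for as long as $L_k>n^{2c}$. Suppose $r$ is an array on $[-L_k,L_k]^d$, and write $L'=L_{k+1}$. Let $\Gamma$ be the grid $2\pi\mathbb Z^d/(4L_k+1)$, modulo $2\pi$. For $x_0\in\Gamma$ define an array $s$ on $[-2L_k,2L_k]^d$ by

$$s^{\rm Ft}(x)=r^{\rm Ft}(x)\,B_{L'}^{\rm Ft}(x-x_0).$$

Let $V$ consist of the arrays on that cube whose transforms vanish at all points of $\Gamma$ further than $n^c/L'$ from $x_0$. Then $\dim V=O(n^{2cd})=O(n^{\gamma/10})$. Only polynomially many pairs $(V,L')$ arise, so we may assume (5.7) for all of them.

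By (F4) and the discrete Parseval identity, $s$ lies within $\nu_n\|r\|$ of $V$. Also $\Lambda_{L'}(s)\le\Lambda_0(r)$, because $B_{L'}$ is a probability distribution on $[-L',L']^d$. Thus $T_{L'}(s)\lesssim\Lambda_0(r)+\nu_n\|r\|$. The average of $s$ over $x_0\in\Gamma$ is $B_{L'}(0)\,r$, and so

$$T_{L'}(r)\lesssim\Lambda_0(r)+\nu_n\|r\| .$$

It follows that the restriction $r'$ of $r$ to $[-L',L']^d$ satisfies $\|r-r'\|+\Lambda_0(r')\lesssim\Lambda_0(r)+\nu_n\|r\|$. Repeat the argument with $r'$. After at most $1/c$ stages, $L_k\le n^{2c}$. We then apply (5.7) with $L'=0$ to the space of all arrays on $[-L_k,L_k]^d$. □

From now on we assume that the events in these three lemmas occur. The remaining arguments are deterministic, and uniform in $\phi\in\mathcal F$.

LEMMA 5.4. *Let $a$ be an array on $\mathcal S$ with $\|a\|\le H$ and $|a^{\rm Ft}q|\le H(|f|\vee\rho w)$ on $\mathcal A_\delta$. Then $\|a-c\psi\|\lesssim H\rho^\theta$ for some real $c$.*

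PROOF. We may take $H=1$. By (F1), the hypothesis extends from the grid to all of $\mathcal A$ with an extra factor 3. Define

$$U=\frac{a^{\rm Ft}q\,\bar f}{(|f|\vee\rho w)^2},\qquad\mathcal Z=\{t\in\mathcal A:|f|\le\rho w\}.$$

This is the ridge quotient of [7], with ridge $\rho w$. The function $U$ is Lipschitz, periodic in $\mathrm{Re}\,t$, and bounded by 3. Off $\mathcal Z$ it equals $a^{\rm Ft}/p$ and is holomorphic. On $\mathcal Z$ it equals $a^{\rm Ft}q\bar f/(\rho w)^2$, so almost everywhere on $\mathcal Z$,

$$|\bar\partial_\ell U|\lesssim1+|\partial_\ell f|/(\rho w),\qquad\text{where }\bar\partial_\ell=\partial/\partial\bar t_\ell .$$

In each orthant of $\mathrm{Im}\,t$ we have $w=|e^{iv^{\rm T}t}|$ for a fixed corner $v$. With $F=e^{-iv^{\rm T}t}f$, we there have $|\partial_\ell f|/w\le|\partial_\ell F|+n|F|$, and $|F|\le\rho$ on $\mathcal Z$. Hence (F3) gives $\int_{\mathcal Z}|\bar\partial_\ell U|^2\lesssim1$. By the Cauchy–Schwarz inequality and (5.3),

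$$\int_{\mathcal A}|\bar\partial_\ell U|\lesssim\rho^\theta . \tag{5.8}$$

We deduce that $U$ is nearly the transform of a short filter. Fix all variables but $t_\ell$, and define

$$W(t_\ell)=\frac1{2\pi}\int\cot\{(t_\ell-z)/2\}\,\bar\partial_\ell U(z),$$

integrating with respect to area over $|\mathrm{Re}\,z|\le\pi$, $|\mathrm{Im}\,z|\le h$. The kernel is a periodic fundamental solution of $\bar\partial$, and is uniformly integrable on this strip. Thus $G=U-W$ is holomorphic inside the strip, and $\int|W|$ is at most a constant multiple of $\int|\bar\partial_\ell U|$.

Write $G=\sum_kG_ke^{ikt_\ell}$. Computing $G_k$ on the lines $h/2<\pm\mathrm{Im}\,t_\ell<h$, with sign opposite to that of $k$, and averaging, gives $|G_k|\lesssim e^{-|k|h/2}\int|G|$.

Let $\Pi_\ell$ truncate the Fourier series in $\mathrm{Re}\,t_\ell$ at degree $L$. Since $Lh\ge\frac12n^{\gamma/4}$, we have $|G-\Pi_\ell G|\le\nu_n\int|G|$ when $|\mathrm{Im}\,t_\ell|\le1/n$. The norm of $\Pi_\ell$ on $L_1$, and on $L_\infty$, is at most $2L+1$. Integrating over the other variables and using (5.8), we get $\int_{\mathcal A_0}|U-\Pi_\ell U|\lesssim\rho^\theta$. By telescoping, the same bound holds for $\Pi=\Pi_1\cdots\Pi_d$.

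On $\mathcal A_0$, both $|p|$ and $|a^{\rm Ft}|$ are $\lesssim1$, and $a^{\rm Ft}=pU$ off $\mathcal Z$. Therefore $\int_{\mathcal A_0}|a^{\rm Ft}-p\,\Pi U|\lesssim\rho^\theta$. Choose $y$ with $|y|\le1/n$ such that the integral over the slice $\mathrm{Im}\,t=y$ is $\lesssim\rho^\theta$. On that slice, $\Pi U=r^{\rm Ft}$ for a complex array $r$ on $[-L,L]^d$. By (F1),

$$\|r\|\lesssim1,\qquad\|a-r*\psi\|\lesssim\rho^\theta .$$

Since $a$ vanishes outside $\mathcal S$, we have $\Lambda_0(r)\lesssim\rho^\theta$. Lemma 5.3 then gives $T_0(r)\lesssim\rho^\theta$, and we may take $c=\mathrm{Re}\,r(0)$. □

LEMMA 5.5. *There is a constant $R_0=R_0(d,\gamma,A)$ with the following property. If the event in Lemma 5.1 occurs for $R=R_0$, then for all $a$ on $\mathcal S$, and all $b$ on $\mathcal R$ with $\sum_jb(j)=0$,*

$$\|a\|+\|b\|\le n^{2R_0}\|\phi*a+b*\psi\| . \tag{5.9}$$

PROOF. Suppose $\|a\|+\|b\|=1$ and $\|\phi*a+b*\psi\|\le\delta$. By (5.2), $|b^{\rm Ft}|\lesssim|q|\vee\rho$ on $\mathcal A_\delta$. Hence, on the same set,

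$$|a^{\rm Ft}q|\le|b^{\rm Ft}p|+\rho w\lesssim|f|\vee\rho w .$$

Lemma 5.4 gives $\|a-c\psi\|\lesssim\rho^\theta$. Then $\|(c\phi+b)*\psi\|\lesssim\rho^\theta$, and by (5.4), $\|c\phi+b\|\lesssim\rho^\theta$. Summing the entries gives $|c|\lesssim\rho^\theta$. Thus $1=\|a\|+\|b\|\lesssim n^{-R\theta}$, which is false when $R$ is a sufficiently large constant $R_0$. □

We can now complete the proof. Assume the event in Lemma 5.1 both for $R_0$ and for the larger value $R$ used by the estimator. The total probability of failure is $O(n^{-A-1})$, and the factor in (5.9) is $\lesssim1$. Put $\varepsilon=\|N\|$. If $\varepsilon>\delta$, truncation ensures (3.1) for large $C$. So suppose $\varepsilon\le\delta$.

*Step (a).* We have $|p|\le(n+1)^dw$ and $|N^{\rm Ft}|\le\rho w/4$. Hence the approximation to $q(t+h\,\cdot)$ in (F2) satisfies (2.3). Conversely, if $Q$ satisfies (2.3), then (F1) and the Lipschitz continuity of $Q$ give $(|f|/w)(t+hu)\le2M\{|Q(u)|\vee\rho\}$ throughout $\mathcal D$. By Lemma 5.1 with $b=\phi$,

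$$\frac{|q|\vee\rho}{4M^2}\le\hat g\le2(|q|\vee\rho)\qquad\text{on }\mathcal A_\delta . \tag{5.10}$$

*Step (b).* The upper bound in (5.10) gives

$$|p|\,\hat g\le2(|f|\vee\rho|p|)\le\tfrac12M(|Y^{\rm Ft}|\vee\rho w).$$

So $\psi$ and $-\psi$ are feasible, and $\tilde a(0)\ge|\psi(0)|\ge n^{-2A-1}$. The lower bound in (5.10), with (2.4), gives $|\tilde a^{\rm Ft}q|\lesssim|f|\vee\rho w$ on $\mathcal A_\delta$. By Lemma 5.4, $\|\tilde a-c\psi\|\lesssim\rho^\theta$. Comparing entries at the origin shows that $1\lesssim|c|\lesssim1$, provided $R$ is large.

*Step (c).* For large $R$, (5.4) now holds with $\tilde a$ in place of $\psi$. The candidate $b=\phi/c$ has residual $\lesssim\rho^\theta$. Therefore $\|\tilde b-\phi/c\|\lesssim\rho^\theta$ and $|s-1/c|\lesssim\rho^\theta$. Writing $\eta_k=\|\phi_k-\phi\|+\|\psi_k-\psi\|$, we obtain $\eta_0\lesssim\rho^\theta$.

*Step (d).* The candidate $(b,a)=(\phi,\psi)$ has residual $N+(\phi-\phi_k)*(\psi-\psi_k)$. Hence

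$$\|\phi_k*(\psi_{k+1}-\psi)+(\phi_{k+1}-\phi)*\psi_k\|\lesssim\varepsilon+\eta_k^2 .$$

By (5.9), $\eta_{k+1}\lesssim\varepsilon+\eta_k^2+\eta_k\eta_{k+1}$. So there is a number $\kappa$, with $1\le\kappa\lesssim1$, such that $\eta_{k+1}\le\kappa(\varepsilon+\eta_k^2)$ whenever $\eta_k\le1/\kappa$.

None of the exponents implicit in $\lesssim$ depends on $R$. We may thus fix $R$ so large that $\eta_0\le1/(4\kappa)$ and $8\kappa^2\delta\le1$. Induction gives

$$\eta_k\le2\kappa\varepsilon+2^{-2^k}/(2\kappa).$$

Truncation does not increase the error, so (3.1) follows.

Finally, step (a) searches sets of polynomial size, and steps (c) and (d) are linear least-squares problems. Step (b) is a linear program of polynomial size. After multiplying (2.4) by $\hat g/w$, we may round its coefficients to within $\delta$. This changes each constraint by $\lesssim\delta$, which the analysis above tolerates. The coefficients then have $O(\log n)$ binary digits, so the program can be solved in polynomial time. □

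5.2. *Proof of Theorem 3.2.* Put $\varepsilon=\|\phi'*\psi'-\phi*\psi\|$ and $\eta=\|\phi'-\phi\|+\|\psi'-\psi\|$. Since $\eta\lesssim1$, we may assume $\varepsilon\le\delta$. Let $p'$ and $q'$ be the transforms of $\psi'$ and $\phi'$. By (5.2), $|q|\lesssim|q'|\vee\rho$ on $\mathcal A_\delta$, and so

$$|p'q|\lesssim|p'q'|\vee\rho w\lesssim|f|\vee\rho w .$$

Lemma 5.4 gives $\|\psi'-c\psi\|\lesssim\rho^\theta$, and then (5.4) gives $\|c\phi'-\phi\|\lesssim\rho^\theta$. Summing entries shows that $|c-1|\lesssim\rho^\theta$, whence $\eta\lesssim\rho^\theta$. Applying (5.9) with $a=\psi'-\psi$ and $b=\phi'-\phi$ yields $\eta\lesssim\varepsilon+\eta^2$. For large $R$ the last term can be absorbed into the left-hand side. □

5.3. *Proof of Theorem 3.3.* Choose $a$ on $\mathcal S$ with $\|\phi*a\|=\varepsilon$ and $\|a\|=K(\phi)\varepsilon$. Then $\|a\|_1\le\frac12$. Let $\mathcal G$ be the set of scenes in $[0,1]^{\mathcal S}$ for which the error is less than $\frac12\|a\|$ both when $N=0$ and when $N=\phi*a$.

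The data $\phi*(\psi+a)$ arise from $\psi$ with the second noise, and from $\psi+a$ with the first. Hence $\mathcal G$ and $\mathcal G+a$ are disjoint. They lie in the union of the unit cube and its translate by $a$, which has volume at most $1+\|a\|_1\le\frac32$. Therefore $P(\psi\in\mathcal G)\le\frac34$. □
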